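# The Limit of q-Optimal Martingale Measures: Sharp Conditions for Convergence to Minimal Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper settles whether the $q$-optimal martingale measures of a semimartingale converge to the minimal entropy martingale measure as $q\downarrow1$. It is shown that a limit always exists, but that it can be nearly singular to the minimal entropy measure, even for a bounded continuous price. The two measures agree if one martingale density has a moment of order greater than one and a moment of negative order. No weaker integrability of the reciprocal density is enough. In continuous filtrations the threshold is lower and is given by an integral test. For processes with independent increments, and in finite discrete time, no condition on the reciprocal density is needed.

## 1. Introduction

In an incomplete market one often selects a martingale measure by minimizing a divergence from the reference measure $P$. The following choices are standard.

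- *The variance-optimal measure* minimizes the $L^2$ norm of the density and governs quadratic hedging; see Schweizer [21] and Delbaen and Schachermayer [6].
- *The $q$-optimal measure* $Q_q$ minimizes the $L^q$ norm for a given $q>1$; see Grandits [11] and Jeanblanc et al. [14].
- *The minimal entropy measure* $Q_1$ minimizes relative entropy and is dual to exponential utility; see Frittelli [10] and Delbaen et al. [5].

Since $(z^q-z)/(q-1)$ decreases to $z\log z$, one expects that $Q_q\to Q_1$ as $q\downarrow 1$. This has been proved under special hypotheses, but to our knowledge the general question has remained open since [11] and Grandits and Rheinländer [12]. The present paper answers it.

We assume throughout that some equivalent martingale measure has a density in $L^q$ for some $q>1$. The first result combines Theorems 3.1 and 5.1.

**Theorem 1.1.** *In every semimartingale market, $Q_q$ converges in entropy as $q\downarrow1$. However, for each $\delta>0$ there are a bounded continuous price process, admitting an equivalent martingale measure with bounded density, and an event $I$ such that*
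$$Q_1[I]>1-\delta,\qquad \lim_{q\downarrow1}Q_q[I]<\delta .$$

The obstruction comes from small values of martingale densities, not large ones. Let $\ell:[0,\infty)\to[0,\infty)$ be non-decreasing. Call a market *$\ell$-regular* if some equivalent martingale measure has a density $Z$ such that
$$E[Z^q]<\infty\ \text{ for some }q>1,\qquad E\big[\exp\ell(\log^-Z)\big]<\infty .$$
Theorems 3.2 and 5.1 locate the threshold exactly.

**Theorem 1.2.**

1. *One has $Q_q\to Q_1$ in all $\ell$-regular markets if and only if $\liminf_{x\uparrow\infty}\ell(x)/x>0$.*
2. *One has $Q_q\to Q_1$ in all $\ell$-regular markets with a continuous filtration if and only if $\int_1^\infty \ell(x)x^{-2}\,dx=\infty$.*

Thus $E[Z^{-\varepsilon}]<\infty$ for some $\varepsilon>0$ always suffices. The function $\ell(x)=x/\log(e+x)$ suffices in continuous filtrations but not in the presence of jumps. In two large classes of models no such condition is required (Theorems 3.2 and 4.1).

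**Theorem 1.3.** *One has $Q_q\to Q_1$ if time is discrete and finite. The same holds if the price is a semimartingale with independent increments, or a non-vanishing stochastic exponential of one.*

Earlier results are as follows. Grandits [11] proves convergence for bounded prices in finite discrete time. He also gives an example of non-convergence, which involves an unbounded price and signed measures. Grandits and Rheinländer [12] treat continuous prices under a reverse $L\log L$ inequality. Mania and Tevzadze [18] and Santacroce [20] also work with continuous prices and reverse Hölder inequalities. With jumps, convergence is obtained for exponential Lévy models under additional conditions by Jeanblanc et al. [14] and Bender and Niethammer [2], and in a further jump model by Kohlmann and Xiong [17].

Reverse Hölder inequalities bound conditional moments uniformly. By contrast, Theorem 1.2 involves only unconditional moments, and its first part allows arbitrary jumps. We work with probability measures; signed measures are treated in Corollary 3.6.

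Section 2 fixes notation and collects the external results that we use. Section 3 constructs the limit and gives conditions under which it equals $Q_1$. Section 4 deals with independent increments, and Section 5 contains the counterexamples. Section 6 closes with some remarks.

## 2. Setup and notation

Fix $T\in(0,\infty)$ and a filtered probability space satisfying the usual conditions, with $\mathscr F_0$ trivial and $\mathscr F=\mathscr F_T$. The filtration is called *continuous* if all $P$-martingales are continuous. Unexplained notation is that of Jacod and Shiryaev [13]. We write $\theta\cdot X$ for a stochastic integral and $X^*=\sup_{t\le T}|X_t|$.

### 2.1. Martingale measures

The price $S$ is an $\mathbb R^d$-valued semimartingale. Let $\mathcal M$ be the set of probability measures $Q\ll P$ under which $S$ is a $\sigma$-martingale. This means that $\varphi\cdot S\in\mathcal H^1(Q)$ for some predictable $\varphi$ with values in $(0,1]$. Multiplying two such integrands shows that $\mathcal M$ is convex. If $S$ is locally bounded, then $\mathcal M$ is the set of local martingale measures and is closed in total variation.

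Write $Z^Q$ for the density process of $Q$, and put
$$\mathcal M_+=\{Q\in\mathcal M: Z^Q_T\in L^q(P)\text{ for some }q>1\}.$$
Our standing assumption is that $\mathcal M_+$ contains a measure equivalent to $P$.

### 2.2. Entropy

Let $H(Q|R)$ denote relative entropy. Set
$$H(Q)=H_1(Q)=H(Q|P),\qquad H_q(Q)=\frac{\log E[(Z^Q_T)^q]}{q-1}\quad(q>1),\qquad m_q=\inf_{\mathcal M}H_q .$$
For $Q\in\mathcal M_+$ one has $H_q(Q)\downarrow H(Q)$ as $q\downarrow1$. Hence
$$m_q\downarrow m_+:=\inf_{\mathcal M_+}H\ \ge\ m_1. \tag{2.1}$$

**Proposition 2.1** (Topsøe [22], Csiszár [4]). *Let $\mathcal C$ be a convex set of probability measures with $m=\inf_{\mathcal C}H<\infty$. There is a unique probability measure $Q^{\mathcal C}$ such that $H(Q|Q^{\mathcal C})\le H(Q)-m$ for all $Q\in\mathcal C$. In particular, every minimizing sequence converges to $Q^{\mathcal C}$ in total variation.*

**Definition 2.2.** Put $Q_1=Q^{\mathcal M}$ and $Q_+=Q^{\mathcal M_+}$. For $q>1$ with $m_q<\infty$, the density of $Q_q$ is the element of least norm in the $L^q$-closure of $\{Z_T^Q:Q\in\mathcal M\}\cap L^q$. ∎

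For $q\ge1$, if $H_q$ has a minimizer in $\mathcal M$, that minimizer is $Q_q$. This is always the case when $S$ is locally bounded.

Let $\mathbb X$ be the vector space of random variables $\xi$ with $E[e^{\varepsilon|\xi|}]<\infty$ for some $\varepsilon>0$. The entropy inequality
$$E_Q[\xi]\le H(Q)+\log E[e^\xi],\qquad \xi\ge0, \tag{2.2}$$
shows that $\mathbb X\subset L^1(Q)$ whenever $H(Q)<\infty$. For $R\sim P$ with finite entropy, let $C^R$ be the càdlàg version of the conditional entropy
$$C^R_t=E_R\big[\log(Z^R_T/Z^R_t)\,\big|\,\mathscr F_t\big]\ge0 .$$
The conditional form of (2.2) reads
$$E_R[\xi\,|\,\mathscr F_t]\le C^R_t+\log E[e^\xi\,|\,\mathscr F_t]. \tag{2.3}$$

### 2.3. Stochastic integrals and exponentials

In the next two statements $M$ is an $\mathbb R^d$-valued local martingale, and all processes are extended as constants beyond $T$.

**Proposition 2.3** (from [8, Theorem D]). *Suppose that $\theta^n\cdot M\ge-w$ for all $n$, where $w$ is integrable. Then there are $\tilde\theta^n\in\operatorname{conv}(\theta^n,\theta^{n+1},\dots)$ and $\theta\in L(M)$ such that, almost surely,*
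$$\theta\cdot M_t\ \ge\ \lim_{s\downarrow t,\ s\in\mathbb Q}\ \lim_{n\uparrow\infty}\ \tilde\theta^n\cdot M_s\qquad\text{for all }t.$$

**Proposition 2.4** (from [1, Proposition 3.3] and Fatou's lemma). *If $\theta\in L(M)$ and $\theta\cdot M$ is bounded below by an integrable random variable, then $\theta\cdot M$ is a supermartingale.*

**Proposition 2.5** (Černý and Ruf [3, Theorem 4.1]). *Let $Y$ be a special semimartingale with independent increments, and let $B^Y$ be its predictable finite-variation part. Then $\mathscr E(Y)_T$ is integrable with mean $\mathscr E(B^Y)_T$. If $\mathscr E(Y)$ is a local martingale, it is a martingale.*

## 3. The limit and its identification

**Theorem 3.1** (Existence of the limit). *One has $H(Q_q|Q_+)\le m_q-m_+$, and this bound tends to zero as $q\downarrow1$. If $m_+=m_1$, then $Q_+=Q_1$.*

*Proof.* Take $R_n\in\mathcal M$ whose densities converge in $L^q$ to that of $Q_q$. Then $R_n\in\mathcal M_+$, and Proposition 2.1 gives
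$$H(R_n|Q_+)\le H(R_n)-m_+\le H_q(R_n)-m_+\to m_q-m_+ .$$
Lower semicontinuity of entropy and (2.1) yield the first claim. If $m_+=m_1$, a minimizing sequence for $\mathcal M_+$ is also minimizing for $\mathcal M$. It therefore converges to both $Q_+$ and $Q_1$. ∎

It remains to decide when the measures in $\mathcal M_+$ come arbitrarily close to the minimal entropy.

**Theorem 3.2** (Absence of an entropy gap). *Each of the following conditions implies $m_+=m_1$, and hence $H(Q_q|Q_1)\to0$.*

1. *There is $R\in\mathcal M_+$ with $R\sim P$ and $(C^R)^*\in\mathbb X$. This holds, in particular, if $R\in\mathcal M_+$ is equivalent to $P$ and $E[(Z^R_T)^{-\varepsilon}]<\infty$ for some $\varepsilon>0$.*
2. *The filtration is continuous, and the market is $\ell$-regular with $\int_1^\infty\ell(x)x^{-2}dx=\infty$.*
3. *The filtration is constant between finitely many deterministic times.*

For comparison, the reverse $L\log L$ inequality of [12] requires $C^R$ to be bounded for some equivalent $R\in\mathcal M$. We prepare the proof with two lemmas.

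**Lemma 3.3.** *Let $R\sim P$ have $Z^R_T\in L^q$ with $q>1$. Put $U_t=E[(Z^R_T)^q|\mathscr F_t]$ and $\Lambda=\sup_t\log^-Z^R_t$. Then $\log U^*\in\mathbb X$ and*
$$(q-1)\,C^R\le\log U-q\log Z^R. \tag{3.1}$$
*Moreover, for every non-decreasing $\ell\ge0$,*
$$E\big[\exp\ell\big((\Lambda-\log2)^+\big)\big]\le2E\big[\exp\ell(\log^-Z^R_T)\big]. \tag{3.2}$$

*Proof.* The first claim follows from $U_0\ge1$ and $P[U^*\ge e^c]\le U_0e^{-c}$. Jensen's inequality under $R$, applied conditionally to $(Z^R_T/Z^R_t)^{q-1}$, gives (3.1).

For $c\ge0$, let $\sigma$ be the first time that $Z^R<e^{-c}/2$. On $\{\sigma\le T\}$, Markov's inequality gives $P[Z^R_T\ge e^{-c}|\mathscr F_\sigma]\le1/2$. Therefore
$$P[\Lambda-\log2>c]\le 2P[\log^-Z^R_T>c],$$
and (3.2) follows by integration. ∎

The next lemma is a superhedging statement in which only the measures in $\mathcal M_+$ are tested.

**Lemma 3.4.** *Let $R\in\mathcal M_+$ be equivalent to $P$. Suppose that $Y\in\mathbb X$ satisfies $E_Q[Y]\le0$ for all $Q\in\mathcal M_+$. Then there is $\theta\in L(S)$ such that*
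$$\theta\cdot S_t\ge Y_t:=E_R[Y|\mathscr F_t]\qquad\text{for all }t.$$

*Proof.* Choose $\varphi$ with $M=\varphi\cdot S\in\mathcal H^1(R)$. Hölder's inequality gives $Y\in L^2(R)$, so $(Y_t)\in\mathcal H^1(R)$. Let $\mathcal K\subset\mathcal H^1(R)$ be the convex cone of all martingales
$$\vartheta\cdot M-E_R[h|\mathscr F_\cdot],\qquad \vartheta\text{ bounded and predictable},\quad h\in L^\infty_+ .$$

We claim that $(Y_t)$ lies in the closure of $\mathcal K$. Suppose not. By the Hahn–Banach theorem and $\mathcal H^1$–BMO duality [9, Chapter VII], there is $D\in\mathrm{BMO}(R)$ such that the functional
$$N\mapsto E_R\big[N_0D_0+[N,D]_T\big]$$
is non-positive on $\mathcal K$ and strictly positive at $(Y_t)$. On square-integrable martingales this functional equals $E_R[N_TD_T]$. Hence $D_T\ge0$ and $E_R[YD_T]>0$, and we may normalize so that $E_R[D_T]=1$.

By Fefferman's inequality, $[M,D]$ has integrable variation. Also $E_R[\vartheta\cdot[M,D]_T]=0$ for all bounded predictable $\vartheta$. Thus $[M,D]$ is a martingale and $MD$ is a local martingale. It follows that $M$ is a local martingale under $dQ=D_T\,dR$, so $Q\in\mathcal M$.

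The John–Nirenberg inequality shows that $D_T$ has all moments under $R$. For $p>1$ close enough to $1$,
$$E[(D_TZ^R_T)^p]\le E_R[D_T^{2p}]^{1/2}\,E[(Z^R_T)^{2p-1}]^{1/2}<\infty .$$
Thus $Q\in\mathcal M_+$ and $E_Q[Y]>0$, a contradiction. This proves the claim.

Consequently, there are bounded predictable $\vartheta^n$ and random variables $\eta_n\ge0$ with
$$\vartheta^n\cdot M_t\ge Y_t-\eta_n\quad\text{for all }t,\qquad E_R[\eta_n]\le2^{-n}.$$
Apply Proposition 2.3 under $R$ with $w=\sup_t|Y_t|+\sum_n\eta_n$. Since $\sum_{k\ge n}\eta_k\to0$ and $(Y_t)$ is right-continuous, we obtain $\vartheta\in L(M)$ with $\vartheta\cdot M_t\ge Y_t$ for all $t$. Take $\theta=\vartheta\varphi$. ∎

*Proof of Theorem 3.2.* The second sentence in condition 1 follows from (3.1) and from (3.2) with $\ell(x)=\varepsilon x$. Now fix $Q\in\mathcal M$ with $H(Q)<\infty$. We must show that $m_+\le H(Q)$.

*Conditions 1 and 3.* Consider the Orlicz space associated with $\Phi(x)=(1+|x|)\log(1+|x|)-|x|$. Since $\Phi$ satisfies the $\Delta_2$ condition, the dual of this space is $\mathbb X$.

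It is enough to show that $Z_T^Q$ lies in the norm closure of the densities of $\mathcal M_+$. Indeed, if $Z_n\to Z$ in norm, then
$$\Phi(Z_n)\le\tfrac12\Phi(2Z)+\tfrac12\Phi(2(Z_n-Z)),$$
and the last term tends to zero in $L^1$. Hence $(\Phi(Z_n))$ is uniformly integrable and the entropies converge.

Suppose that $Z^Q_T$ is not in the closure. Separating, and then shifting and rescaling, we find $Y$ with
$$E[e^{2|Y|}]<\infty,\qquad \sup_{Q'\in\mathcal M_+}E_{Q'}[Y]\le0<E_Q[Y]. \tag{3.3}$$
Take $R$ as in condition 1; under condition 3, take any equivalent $R\in\mathcal M_+$. Let $N=\theta\cdot S$ be given by Lemma 3.4. Since $Q\in\mathcal M$, the process $N$ is a stochastic integral with respect to a $Q$-martingale.

Under condition 1, inequality (2.3) yields
$$N_t\ge-(C^R)^*-\log\sup_sE[e^{|Y|}|\mathscr F_s]\qquad\text{for all }t.$$
The supremum is $P$-integrable by Doob's inequality. The right-hand side therefore belongs to $\mathbb X\subset L^1(Q)$. Proposition 2.4 gives $E_Q[Y]\le E_Q[N_T]\le0$, contradicting (3.3).

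Under condition 3, $N$ is a $Q$-martingale transform along times $0=t_0<\dots<t_n=T$. Hence $N_{t_{k-1}}=E_Q[N_{t_k}|\mathscr F_{t_{k-1}}]$ in the sense of generalized conditional expectations. Backward induction from $N_T\ge Y\in L^1(Q)$ gives $0=N_0\ge E_Q[Y]$, again contradicting (3.3).

*Condition 2.* Let $R$ be the measure in the definition of $\ell$-regularity, and take $q$, $U$, $\Lambda$ as in Lemma 3.3. The processes $Z^Q$, $Z^R$ and $U$ are continuous. So is $S$, because $Z^R(\varphi\cdot S)$ is a $P$-martingale for a suitable $\varphi>0$. For $c>\log U_0$ set
$$\sigma_c=\inf\{t: Z^Q_t\vee U_t\vee(1/Z^R_t)\ge e^c\},\qquad\tau=\sigma_c\wedge T .$$
Let $Q^c$ have density $Z^Q_\tau Z^R_T/Z^R_\tau$. This measure follows $Q$ up to $\tau$ and $R$ afterwards, so it belongs to $\mathcal M$. Its density is at most $e^{2c}Z^R_T$, so $Q^c\in\mathcal M_+$. By the chain rule, (3.1), and $C^R_T=0$,
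$$m_+\le H(Q^c)=E[Z^Q_\tau\log Z^Q_\tau]+E_Q[C^R_\tau]\le H(Q)+\frac{q+1}{q-1}\,c\,Q[\sigma_c\le T]. \tag{3.4}$$

Put $\xi=\log((Z^Q)^*\vee U^*)$. By the maximal inequality $\xi\in\mathbb X\subset L^1(Q)$, so $c\,Q[\xi\ge c]\to0$.

Next put $\Lambda'=(\Lambda-\log2)^+$. Inequalities (2.2) and (3.2) give $E_Q[\ell(\Lambda')]<\infty$. If $Q[\Lambda'\ge c]\ge\delta/c$ for some $\delta>0$ and all $c\ge c_0$, then comparison of tails yields
$$E_Q[\ell(\Lambda')]\ge\delta\int_{c_0}^\infty\ell(x)x^{-2}dx=\infty,$$
which is impossible. Hence $\liminf_{c\uparrow\infty} c\,Q[\Lambda\ge c]=0$.

Finally, $\{\sigma_c\le T\}\subset\{\xi\ge c\}\cup\{\Lambda\ge c\}$. Letting $c\uparrow\infty$ in (3.4) along a suitable sequence gives $m_+\le H(Q)$. ∎

**Example 3.5** (A Novikov-type criterion). Let $S=S_0+M+\int d\langle M\rangle\lambda$ with $M$ a continuous local martingale, and put $L=-\lambda\cdot M$. Assume that $E[e^{a\langle L\rangle_T}]<\infty$ for some $a>1/2$. Then $\mathscr E(L)_T$ is the density of an equivalent martingale measure. For $p\in\mathbb R$ and $r>1$,
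$$\mathscr E(L)^p=\mathscr E(rpL)^{1/r}\exp\big(\tfrac12p(rp-1)\langle L\rangle\big).$$
By Hölder's inequality, $E[\mathscr E(L)_T^p]<\infty$ whenever $rp(rp-1)\le2a(r-1)$. For small $\varepsilon>0$ this holds for $(p,r)=(1+\varepsilon^2,1+\varepsilon)$ and for $(p,r)=(-\varepsilon,2)$. Thus $Q_q\to Q_1$, with no BMO assumption on $L$. ∎

Some authors minimize over signed measures. For locally bounded $S$, call $Z\in L^1$ a *signed martingale density* if $E[Z]=1$ and $E[Z\,(\theta\cdot S_T)]=0$ for all simple $\theta$ such that $\theta\cdot S$ is bounded. Let $\bar Z_q$ be the signed martingale density of least $L^q$ norm.

**Corollary 3.6** (Signed measures). *Let $S$ be locally bounded. If $m_+=m_1$, then $\bar Z_q\to Z^{Q_1}_T$ in $L^1$. If the filtration is continuous, then $\bar Z_q=Z_T^{Q_q}$, whether or not $m_+=m_1$.*

*Proof.* Put $a_q=E|\bar Z_q|\ge1$, and let $\bar Q_q$ have density $|\bar Z_q|/a_q$. Then
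$$q\log a_q+(q-1)H_q(\bar Q_q)=\log E|\bar Z_q|^q\le(q-1)m_q .$$
Hence $a_q\to1$ and $H(\bar Q_q)\le m_q\to m_1$. The densities of $\bar Q_q$ are therefore uniformly integrable, and they lie within $2(a_q-1)$ of $\bar Z_q$ in $L^1$. Every weak limit point defines an element of $\mathcal M$ with entropy at most $m_1$. It must be $Q_1$.

For $R_q=(\bar Q_q+Q_1)/2$, weak lower semicontinuity now gives $\liminf H(R_q)\ge m_1$. Therefore
$$H(\bar Q_q|R_q)+H(Q_1|R_q)=H(\bar Q_q)+H(Q_1)-2H(R_q)\to0 .$$
Pinsker's inequality yields the first claim.

In a continuous filtration, stop the martingale $E[\bar Z_q|\mathscr F_\cdot]$ at its first zero. The result is a non-negative martingale density whose norm is no larger. The second claim follows from uniqueness of the minimizer. ∎

## 4. Processes with independent increments

Let $X$ be an $\mathbb R^d$-valued semimartingale with independent increments relative to the given filtration. Fixed times of discontinuity are allowed. Suppose that either $S=X$, or $S^i=\mathscr E(X^i)$ with $\Delta X^i\ne-1$ for all $i$. In the second case the prices may change sign. In both cases $S$ and $X$ have the same $\sigma$-martingale measures.

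**Theorem 4.1** (Independent increments). *There is an equivalent $R\in\mathcal M_+$ such that $C^R$ is deterministic and bounded. Consequently, $H(Q_q|Q_1)\to0$.*

The proof freezes the Girsanov parameters of a given measure along one path. For Lévy processes this device is due to Jeanblanc et al. [14, Theorem 2.6].

*Proof.* By [13, II.4.15], $X$ has deterministic differential characteristics $(b,c,F)$ relative to a truncation function $h$ and a deterministic increasing process $A$. Let $\mu$ be the jump measure of $X$, let $\nu=F\,dA$ be its compensator, and put $a_t=\nu(\{t\}\times\mathbb R^d)$.

Take an equivalent $R^0\in\mathcal M$ with density in $L^q$, where $q\in(1,2]$. Let $(\beta,G)$ be its Girsanov parameters [13, III.3.24]. By [16, Lemma 3.1], the $\sigma$-martingale property is equivalent to
$$\int|xG_t(x)-h(x)|F_t(dx)<\infty,\qquad b_t+c_t\beta_t+\int(xG_t(x)-h(x))F_t(dx)=0, \tag{4.1}$$
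$P\otimes dA$-almost everywhere. Set
$$\hat G_t=\int G_t(x)\,\nu(\{t\},dx),\qquad g_t=\frac{1-\hat G_t}{1-a_t}\ \text{ if }a_t<1,\qquad g_t=1\ \text{ if }a_t=1 .$$
Since $R^0\sim P$, almost surely
$$G>0\ \ \nu\text{-a.e.},\qquad g>0,\qquad \hat G_t=1\text{ whenever }a_t=1. \tag{4.2}$$

Let $L$ be the stochastic logarithm of $Z^{R^0}$, and consider the convex function $\psi(u)=(1+u^2)^{q/2}-1$. It is comparable to $u^2\wedge|u|^q$. Since $Z^{R^0}$ is an $L^q$-martingale and $1/Z^{R^0}_-$ is locally bounded, $\sum_{t\le\cdot}\psi(\Delta L_t)$ is locally integrable.

By [13, III.3.24], $G-1$ is the conditional expectation of $\Delta L$ given the predictable past and the jump of $X$. For the countably many $t$ with $0<a_t<1$, the variable $g_t-1$ is the conditional expectation of $\Delta L_t$ given $\mathscr F_{t-}$ and $\{\Delta X_t=0\}$. Jensen's inequality, together with the integrability of $\beta$ in [13, III.3.24], shows that almost surely
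$$(\beta^\top c\beta)\cdot A_T+\psi(G-1)*\nu_T+\sum_{t\le T}(1-a_t)\psi(g_t-1)<\infty. \tag{4.3}$$

Fix one $\omega$ for which (4.2) and (4.3) hold, and for which (4.1) holds for $dA$-almost every $t$. From now on $\beta$, $G$ and $g$ denote the deterministic functions obtained by evaluation at this $\omega$. By (4.3), the local martingale
$$N=\beta\cdot X^c+(G-g)*(\mu-\nu)$$
is well defined. Its jump at $t$ is $G_t(\Delta X_t)-1$ if $\Delta X_t\ne0$, and $g_t-1$ otherwise. Hence $\Delta N>-1$ and $E[\sum_t\psi(\Delta N_t)]<\infty$. The characteristics of $N$ are deterministic, so $N$ has independent increments.

Itô's formula gives $\mathscr E(N)^q=\mathscr E(Y)$, where
$$Y=qN+\tfrac12q(q-1)\langle N^c\rangle+\sum_{t\le\cdot}\big((1+\Delta N_t)^q-1-q\Delta N_t\big).$$
The summands are non-negative and bounded by a constant multiple of $\psi(\Delta N_t)$. Thus $Y$ is special, and it too has independent increments. By Proposition 2.5, $\mathscr E(N)$ is a strictly positive martingale with
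$$E[\mathscr E(N)_T^q]=\mathscr E(B^Y)_T<\infty .$$

The measure $dR=\mathscr E(N)_T\,dP$ has Girsanov parameters $(\beta,G)$. Hence $R\in\mathcal M_+$ by (4.1). Since $Z^R_T/Z^R_t$ is independent of $\mathscr F_t$, the process $C^R$ is deterministic, and
$$C^R_t=H(R)-E[Z^R_t\log Z^R_t]\le H(R).$$
Condition 1 of Theorem 3.2 now applies. ∎

## 5. Markets with a different limit

**Theorem 5.1** (Entropy gap). *Let $\ell\ge0$ be non-decreasing and let $\delta>0$. Assume one of the following.*

- **(J)** $\liminf_{x\uparrow\infty}\ell(x)/x=0$.
- **(C)** $\int_1^\infty\ell(x)x^{-2}dx<\infty$.

*Then there is a market with a bounded real-valued price $S$, an equivalent $R\in\mathcal M$, and an event $I_0$, such that $Z^R_T$ is bounded and*
$$E[\exp\ell(\log^-Z_T^R)]<\infty,\qquad Q_1[I_0]>1-\delta,\qquad Q_+[I_0]<\delta .$$
*In case (C), the filtration and $S$ can be taken continuous.*

The construction uses a wealth process that is a strict local martingale under a measure of small entropy, but a true martingale under every measure in $\mathcal M_+$. The use of such measure-dependent behaviour in counterexamples goes back to Delbaen and Schachermayer [7].

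*Proof.* **Step 1: parameters.** Let $K\ge2$ be large, and put $v_0=1$.

In case (J), choose $v_n\ge2v_{n-1}$ with $\ell(5Kv_n)\le2^{-n}v_n$, and put $u_n=2v_{n-1}$.

In case (C), put $v_n=2^n$ and $u_n=v_{n-1}$. Monotonicity of $\ell$ then gives
$$\sum_{n\ge1}\frac{\ell(5Kv_n)}{v_n}\le10K\int_{10K}^\infty\ell(x)x^{-2}dx .$$

In both cases, for all large $K$,
$$\sum_{n\ge1}\frac{\ell(5Kv_n)}{v_n}\le\frac K2 .$$
Define
$$\lambda_n=\ell(5Kv_n)+n\log v_n+2,\qquad \pi_n=e^{-\lambda_n},\qquad \rho_n=e^{-2Ku_n},\qquad p_n=\pi_1\cdots\pi_n,$$
with $p_0=1$. Then $\pi_n,\rho_n\le1/4$ and $p_n\le v_n^{-n}$. Using $\log v_n\le\sqrt{v_n}$ and $v_n\ge2^n$, we obtain
$$\log2+\sum_{n\ge1}\frac{\lambda_n}{v_n}\le\frac K2+11. \tag{5.1}$$

**Step 2: the market.** Fix times $0<t_0<t_1<\cdots\uparrow T$. At time $t_0$ an event $I_0$ is revealed. Its probability $\gamma\in(0,1)$ will be chosen last. A wealth process $V$ equals $1$ up to $t_0$, and remains equal to $1$ off $I_0$.

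On $I_{n-1}$, round $n$ is played during $(t_{n-1},t_n]$. It has three possible outcomes.

| Outcome | Conditional $P$-probability | $V_{t_n}$ | Afterwards |
|---|---|---|---|
| $I_n$ | $\pi_n$ | $v_n$ | round $n+1$ is played |
| $B_n$ | $\rho_n$ | $u_n$ | $V$ stays constant |
| $O_n$ | $1-\pi_n-\rho_n\ge1/2$ | $0$ | $V$ stays constant |

Almost surely only finitely many rounds are played. Since $0\le V\le v_n$ on $[0,t_n]$, the price
$$S=\sum_{n\ge1}2^{-n}v_n^{-1}\,(V^{t_n}-V^{t_{n-1}})$$
is bounded. A measure $Q\ll P$ belongs to $\mathcal M$ exactly when $V$ is a $Q$-martingale on each $[0,t_n]$.

In case (J), the outcome of round $n$ is revealed at $t_n$, and $V$ is piecewise constant.

In case (C), use the filtration of a Brownian motion $W$ under an auxiliary measure $\tilde P$, and put $I_0=\{W_{t_0}>0\}$. On $I_{n-1}$, the event $B_n$ occurs if the increment of $W$ over the first half of $(t_{n-1},t_n]$ is positive. Otherwise the sign of the increment over the second half decides between $I_n$ and $O_n$. Put $V_t=\tilde E[V_{t_n}|\mathscr F_t]$ for $t\le t_n$; this is consistent because $u_n=v_{n-1}=v_n/2$. Define $P\sim\tilde P$ by the density that is constant on each of $I_0^c$, $B_n$ and $O_n$ and produces the prescribed probabilities. The filtration and $S$ are then continuous.

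Consider a probability measure $Q$ on $I_0$ whose density is constant on each $B_n$ and each $O_n$. Let $s_n,b_n,z_n$ be its conditional probabilities of $I_n,B_n,O_n$ given $I_{n-1}$. We claim that
$$s_nv_n+b_nu_n=v_{n-1}\ \text{ for all }n\qquad\Longrightarrow\qquad Q\in\mathcal M. \tag{5.2}$$
This is clear in case (J). In case (C), the condition says that $s_n=z_n$. The density process of $Q$ with respect to $\tilde P$ is then constant on the second half of each round. The process $V$ is constant on the first half, and before $t_0$. Their product is therefore a $\tilde P$-martingale on each $[0,t_n]$, which proves (5.2).

Put $P'=P[\,\cdot\,|I_0]$. Let $m_1'$ and $m_+'$ be the infima of $H(Q|P')$ over the measures concentrated on $I_0$ in $\mathcal M$ and in $\mathcal M_+$, respectively. Neither depends on $\gamma$.

**Step 3: a measure of small entropy.** Choose $b_n=0$ and $s_n=v_{n-1}/v_n$ in (5.2). The resulting measure satisfies $Q[I_n]=1/v_n\to0$, so it is a probability measure carried by the events $O_n$. On $O_n$ its density with respect to $P'$ is at most $2/p_{n-1}$. By (5.1),
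$$m_1'\le\log2+\sum_nQ[O_n]\sum_{k<n}\lambda_k=\log2+\sum_k\frac{\lambda_k}{v_k}\le\frac K2+11. \tag{5.3}$$

**Step 4: measures in $\mathcal M_+$ have large entropy.** Let $Q\in\mathcal M_+$ be concentrated on $I_0$, with $dQ/dP'\in L^q(P')$. Hölder's inequality gives
$$v_nQ[I_n]\le\Big\|\frac{dQ}{dP'}\Big\|_{L^q(P')}\,v_n^{\,1-n(1-1/q)}\to0 .$$
Since $1=E_Q[V_{t_n}]=\sum_{k\le n}u_kQ[B_k]+v_nQ[I_n]$, it follows that $E_Q[V_T]=1$. On the other hand, $u_n\ge n$ implies
$$E_{P'}[e^{KV_T}]\le1+\sum_n\rho_ne^{Ku_n}=1+\sum_ne^{-Ku_n}\le2 .$$
Applying (2.2) under $P'$ with $\xi=KV_T$, we obtain
$$m_+'\ge K-1. \tag{5.4}$$

**Step 5: the measure $R$.** Choose $s_1=\pi_1\rho_2$ and $s_n=\pi_n\rho_{n+1}/\rho_n$ for $n\ge2$, and determine $b_n$ from (5.2). Since $s_nv_n\le\pi_nv_n\le1/4$, we have $b_n\ge3/8$. Moreover, $z_n\ge3/8$ in case (J), and $z_n=s_n$ in case (C).

This defines $R'\in\mathcal M$, equivalent to $P'$, with $R'[I_n]=p_n\rho_{n+1}$ for $n\ge1$. For $n\ge2$, its density $Z=dR'/dP'$ satisfies
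$$Z=b_n\in[3/8,1]\ \text{ on }B_n,\qquad Z=\frac{\rho_nz_n}{1-\pi_n-\rho_n}\in[\rho_nz_n,1]\ \text{ on }O_n .$$
Thus $Z$ is bounded.

In case (J), $\log(1/(\rho_nz_n))\le4Kv_{n-1}+1$. In case (C), $\log(1/(\rho_nz_n))=4Kv_{n-1}+\lambda_n$, and $\lambda_n/v_{n-1}\to0$ by (5.1). In both cases, therefore, $\log^-Z\le5Kv_{n-1}$ on $B_n\cup O_n$ for all large $n$. For such $n$, this event contributes at most
$$p_{n-1}\,e^{\ell(5Kv_{n-1})}\le v_{n-1}^{-(n-1)}$$
to $E_{P'}[\exp\ell(\log^-Z)]$. This expectation is hence finite.

Let $R$ have $P$-density $Z$ on $I_0$ and $1$ off $I_0$. Then $R$ has all the required properties. In particular, the standing assumption holds and $m_+'<\infty$.

**Step 6: separation of the limits.** By (5.3) and (5.4), $\Gamma=m_+'-m_1'\ge K/2-12$. The price is constant up to $t_0$ and off $I_0$. By the chain rule, the infimum of $H(Q)$ subject to $Q[I_0]=\alpha$ therefore equals
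$$\alpha\log\frac\alpha\gamma+(1-\alpha)\log\frac{1-\alpha}{1-\gamma}+\alpha m',$$
where $m'=m_1'$ for $\mathcal M$ and $m'=m_+'$ for $\mathcal M_+$. This strictly convex function of $\alpha$ is minimized where
$$\frac{\alpha}{1-\alpha}=e^{-m'}\frac{\gamma}{1-\gamma}.$$
By Proposition 2.1, the two minimizers are $Q_1[I_0]$ and $Q_+[I_0]$. Now choose $\gamma$ with $\gamma/(1-\gamma)=e^{(m_1'+m_+')/2}$. Then
$$Q_1[I_0]=\frac1{1+e^{-\Gamma/2}},\qquad Q_+[I_0]=\frac1{1+e^{\Gamma/2}} .$$
Taking $K$ large enough completes the proof. ∎

**Remark 5.2.** In these examples $S$ is bounded, so $Q_q$ and $Q_1$ are genuine minimizers. By Corollary 3.6, the continuous example applies equally to the signed $q$-optimal measures. ∎

Theorem 1.1 follows from Theorem 3.1 and from case (C) of Theorem 5.1 with $\ell=0$. In Theorem 1.2, sufficiency is given by conditions 1 and 2 of Theorem 3.2, and necessity by Theorems 3.1 and 5.1. Theorem 1.3 combines condition 3 of Theorem 3.2 with Theorem 4.1.

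## 6. Concluding remarks

The $q$-optimal measures converge to the generalized entropy minimizer over martingale measures whose densities have a moment of order greater than one. Kabanov and Stricker [15] show that equivalent martingale measures with bounded densities are dense, in total variation, among all equivalent martingale measures. Theorem 5.1 shows that such approximations need not preserve entropy. The proof of Theorem 3.2 shows that, under condition 1 or 3, the class $\mathcal M_+$ is dense even in the $L\log L$ norm among martingale measures of finite entropy.

The approach to $q=1$ from below corresponds to power utility with increasing risk aversion. For continuous models, Nutz [19] obtains convergence of the rescaled optimal strategies in that limit without a reverse Hölder inequality. Theorem 1.1 shows that from above some additional hypothesis is unavoidable.

Theorem 1.2 is sharp among integrability conditions on a single martingale density. A particular market may violate these conditions and still satisfy $Q_+=Q_1$. We also give no rate of convergence beyond the bound $m_q-m_+$ in Theorem 3.1.
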